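\documentclass[reqno,11pt]{article}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sfd}{{\sf d}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\sfH}{{\sf H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
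\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian-type Isoperimetric Inequalities for hypersurfaces with boundary in $\RCD(K,\infty)$ probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Gaussian isoperimetric inequality in $\RCD(K,\infty)$ probability spaces, $K>0$, from closed hypersurfaces to hypersurfaces with a prescribed boundary $\Sigma$ of codimension two. The correction is dimension-free and involves only the Minkowski content of $\Sigma$. Its order is optimal for small $\Sigma$, and in the version for partitions its constant is optimal. The main step is a sharp inequality for Plateau's problem: all area minimizers spanning $\Sigma$ lie in a set whose capacity is at most $2\pi$ times the content of $\Sigma$.
\end{abstract}

\section{Introduction}

This paper is devoted to a form of the Gaussian isoperimetric inequality in which the hypersurfaces are allowed to have a boundary. Ambrosio and Mondino \cite{AM} proved that in an $\RCD(K,\infty)$ probability space $(X,\sfd,\mm)$, $K>0$, every Borel set $E$ of measure $v$ satisfies
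\begin{equation}\label{eq:AM}
\cP(E)\geq\sqrt K\,\cI(v),
\end{equation}
where $\cP$ is the perimeter and $\cI$ is the Gaussian profile. Now let $\Sigma$ be a cycle of codimension two, of Minkowski content $\cM(\Sigma)$, and let $S$ be a hypersurface of least area spanning it. Pushing $S$ across $E$ gives another hypersurface $S+\partial E$ with the same boundary. We denote by $\cP_\Sigma(E)$ the resulting increase of area; precise definitions are in Section~\ref{ss:boundary}. In Theorem~\ref{thm:main} we prove that
\begin{equation}\label{eq:intro}
\cP_\Sigma(E)\geq\sqrt K\,\cI(v)-\min\Bigg\{\sqrt{2\pi\, v(1-v)\,\cM(\Sigma)},\ \frac{C_0\,\cM(\Sigma)}{\sqrt{K\log(e+K/\cM(\Sigma))}}\Bigg\}
\end{equation}
with a universal constant $C_0$, together with an inequality for any number of disjoint sets. When $\Sigma$ is empty so is $S$, and \eqref{eq:intro} reduces to \eqref{eq:AM}. The second error term has the optimal order as $\cM(\Sigma)\to0$, and the constant $2\pi$ is optimal in the inequality for several sets. Applying \eqref{eq:AM} directly would give as error twice the area of $S$, and this area admits no bound in terms of $K$ and $\cM(\Sigma)$ (Remark~\ref{rem:area}).

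What the Ricci curvature does control is the capacity of $S$. Theorem~\ref{thm:cap} provides a function $s$, equal to $1$ on all the minimizers at once, such that
\begin{equation}\label{eq:introcap}
\int_X\big(|\nabla s|^2+Ks^2\big)\,\d\mm\leq2\pi\,\cM(\Sigma),
\end{equation}
with equality for the origin of the Gaussian plane. As a motivation, suppose that in a Riemannian manifold the minimizers are the pages of a smooth open book with binding $\Sigma$ and unit normal $\nu$. Integrating the classical identity $\dv(\nabla_\nu\nu)={\rm Ric}(\nu,\nu)+|{\rm II}|^2$ then gives \eqref{eq:introcap} with $s=1$. In general there is no such foliation, and we apply Bochner's inequality to an approximate calibration instead. It is obtained from a quasilinear equation whose nonlinearity is chosen so that all dyadic scales around $\Sigma$ contribute equally to the error. No regularity theory for minimal hypersurfaces is needed. As an application we find the asymptotically optimal constant in the lower bound for the higher min-max widths in codimension two (Corollary~\ref{cor:width}).

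We do not determine the exact lower bound for $\cP_\Sigma(E)$ for each fixed $v$ and $\cM(\Sigma)$, nor the best $C_0$. Also, the closed case is an ingredient of the passage from \eqref{eq:introcap} to \eqref{eq:intro}, so we do not give a new proof of \eqref{eq:AM}.

For Gaussian measures \eqref{eq:AM} goes back to Borell \cite{Bor} and Sudakov--Tsirelson \cite{ST}. Its functional form is due to Bobkov \cite{Bob}, and the case of smooth spaces to Bakry--Ledoux \cite{BL}. The finite-dimensional non-smooth theory is in \cite{CM}. Later work has addressed rigidity \cite{Han}, stability \cite{MO}, Finsler manifolds \cite{Oh} and Ricci flows \cite{Koi}, always for boundaries of sets. In higher codimension, Almgren's isoperimetric inequality \cite{Alm} and Gromov's waist inequality \cite{Gro} are sharp results for model spaces, while Brendle's inequality for minimal submanifolds \cite{Bre} assumes nonnegative sectional curvature.

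Several of our tools are borrowed. Plateau's problem is encoded by circle-valued maps as in \cite{ABL,ABO}; see \cite{St} for the use of such maps in min-max theory. The approximation of an $L^\infty$ constraint by an exponential energy is in the spirit of Evans \cite{Ev}. Second order estimates for the flux of a quasilinear equation are developed in \cite{CiMa} and, in $\RCD$ spaces, in \cite{BV}. Lemma~\ref{lem:trace} is a rearrangement argument of the type introduced by Ehrhard \cite{Ehr}. The non-smooth calculus is that of Savar\'e \cite{Sav} and Gigli \cite{Gig}.

\section{Preliminaries}

We fix $K>0$ and an $\RCD(K,\infty)$ space $(X,\sfd,\mm)$ in the sense of \cite{AGS}, with $\mm$ a probability measure of full support. Integrals are over $X$ unless otherwise indicated, and $\|\cdot\|_p$ is the norm of $L^p(X,\mm)$. We write $\V=W^{1,2}(X,\sfd,\mm)$ and
\[
\cE(s):=\int\big(|\nabla s|^2+Ks^2\big)\,\d\mm,\qquad s\in\V .
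\]
On functions of zero mean the spectrum of $-\Delta$ lies in $[K,\infty)$. In particular $\nabla\V:=\{\nabla\theta:\theta\in\V\}$ is closed in the tangent module $L^2(TX)$.

\subsection{Vector fields and the Bochner inequality}

We recall some facts from \cite{AGS}, \cite{Sav} and \cite[Chapter~3]{Gig}. A \emph{test function} is a bounded Lipschitz $g\in D(\Delta)$ with $\Delta g\in\V$. Smooth functions of finitely many test functions are test functions. The heat flow $\sfH_\tau$, $\tau>0$, maps bounded functions to test functions, does not increase sup norms or Lipschitz constants, and is strongly continuous on $\V$.

A \emph{test field} is a finite sum of fields $g\nabla h$, with $g,h$ test functions. We regard the covariant derivative $\nabla Y$ as a field of Hilbert--Schmidt operators $e\mapsto\nabla_eY$, and denote its antisymmetric part by $W(Y)$. With the convention $(a\otimes b)e=\langle b,e\rangle a$,
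\[
\nabla(g\nabla h)=g\,{\rm Hess}\,h+\nabla h\otimes\nabla g,\qquad \dv(g\nabla h)=g\Delta h+\langle\nabla g,\nabla h\rangle .
\]
For a test field $Y$ one has $|Y|^2\in\V$ and $\nabla|Y|^2=2(\nabla Y)^TY$. The operators $\nabla$ and $\dv$ are closed. We call $\WW$ the closure of the test fields for the Hilbert norm $(\|Y\|_2^2+\|\nabla Y\|_2^2+\|\dv Y\|_2^2)^{1/2}$. If $\theta\in D(\Delta)$, then $\nabla\theta\in\WW$ and $W(\nabla\theta)=0$.

Since $|\nabla Y|^2-|\d Y^\flat|^2=\tr((\nabla Y)^2)$, the integrated Bochner inequality \cite[Corollary~3.6.4]{Gig} reads
\begin{equation}\label{eq:Bochner}
\int\Big(\tr\big((\nabla Y)^2\big)+K|Y|^2\Big)\d\mm\leq\int(\dv Y)^2\,\d\mm\qquad\forall\,Y\in\WW .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\beta\in\WW$. Then $|\beta|\in\V$ and $|\beta|\nabla|\beta|=(\nabla\beta)^T\beta$. Moreover, let $w$ be bounded and Lipschitz with $\inf w>0$, let $\gamma\in\R$, and let $q\in C^1([0,\infty))$ be such that $q(y)$ and $(1+y)q'(y)$ are bounded. Set $a:=w^\gamma q(w^2|\beta|^2)$. Then $a\beta\in\WW$ and
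\begin{equation}\label{eq:Leibniz}
\nabla(a\beta)=a\nabla\beta+\beta\otimes\nabla a,\qquad\dv(a\beta)=a\dv\beta+\langle\nabla a,\beta\rangle .
\end{equation}
Furthermore $|\beta||\nabla a|\leq C(|\nabla\beta|+|\beta|)$, with $C$ independent of $\beta$.
\end{lemma}

\begin{proof}
For test fields, $(\delta+|\beta|^2)^{1/2}$ has gradient $(\delta+|\beta|^2)^{-1/2}(\nabla\beta)^T\beta$. This passes to $\WW$ by density, and $\delta\downarrow0$ gives the first claim. The bound on $|\beta||\nabla a|$ follows by the chain rule.

If $\beta$ is a test field, the test fields $(\sfH_\tau a)\beta$ converge to $a\beta$ in $\WW$, and \eqref{eq:Leibniz} holds. The right hand sides of \eqref{eq:Leibniz} are linear in $(\nabla\beta,\dv\beta,\beta\otimes\nabla w)$, with bounded coefficients depending continuously on $\beta$. By dominated convergence they are continuous from $\WW$ to $L^2$, and the general case follows.
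\end{proof}

\subsection{The Gaussian isoperimetric profile}

Let $H$ be the standard normal distribution function and $\cI=H'\circ H^{-1}$. Then $\cI\,\cI''=-1$, $\cI(v)=\cI(1-v)$, $\cI(0)=0$, and $\cI(v)$ is comparable to $v\sqrt{\log(1/v)}$ on $(0,1/2]$. For $v\in(0,1)$ set
\begin{equation}\label{eq:Lambda}
\sigma(v):=\frac v{\cI(v)},\qquad\Lambda(v):=\frac1v-\frac{\cI'(v)}{\cI(v)},\qquad J(v):=v\Lambda(v),\qquad\bb(v):=\frac{\Lambda(v)\,\cI(v)^2}v .
\end{equation}
Note that $J=\cI\sigma'$ and $\Lambda(v)+\Lambda(1-v)=1/(v(1-v))$. If $v=H(x)$, then
\[
\sigma(v)=\int_0^\infty e^{xt-t^2/2}\,\d t,\qquad J(v)=\int_0^\infty te^{xt-t^2/2}\,\d t .
\]
Hence $J$ is positive and increasing, with $J(0):=J(0+)=0$. As $v\downarrow0$ we have $\Lambda\cI=J/\sigma\to0$ and $\bb=J/\sigma^2\to1$. Moreover $\bb$ is decreasing, by the convexity of the inverse Mills ratio \cite{Sam}. Finally $(\cI J)'=\sigma$ and $(\cI J\sigma)'=\sigma^2+J^2$, so that
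\begin{equation}\label{eq:sigmaJ}
\int_0^v\sigma\,\d r=\cI(v)J(v),\qquad\int_0^v(\sigma^2+J^2)\,\d r=vJ(v).
\end{equation}

Bobkov's inequality \cite[Theorem~4.1]{AM} states that $\sqrt K\,\cI(\int g\,\d\mm)\leq\int\sqrt{K\cI(g)^2+|\nabla g|^2}\,\d\mm$ for all $g\in\V$ with values in $[0,1]$. Let $\varphi\in\V$ take values in $[0,1]$. Choosing $g=\min\{1,(\varphi-t)_+/h\}$ and letting $h\downarrow0$, we see that the absolutely continuous part of $\varphi_\#(|\nabla\varphi|\mm)$ has density at least $\sqrt K\,\cI(\mm(\varphi>t))$. Thus, for every Borel function $b\geq0$,
\begin{equation}\label{eq:coarea}
\int b(\varphi)|\nabla\varphi|\,\d\mm\geq\sqrt K\int_0^1b(t)\,\cI\big(\mm(\varphi>t)\big)\,\d t .
\end{equation}

\subsection{Hypersurfaces with boundary}\label{ss:boundary}

For a closed set $\Sigma\subset X$ let $\rho:=\min\{1,\sfd(\cdot,\Sigma)\}$, with $\rho=1$ if $\Sigma=\emptyset$, and let
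\[
\cM(\Sigma):=\limsup_{r\downarrow0}\frac{\mm(\rho<r)}{\pi r^2}.
\]

\begin{definition}[Boundary]\label{def:boundary}
A \emph{boundary} is a closed set $\Sigma$ with $\cM(\Sigma)<\infty$, together with a bounded Lipschitz function $f=f_1+if_2:X\to\CC$ such that $\Sigma=f^{-1}(0)$ and $|f|\geq c\rho$ for some $c>0$. We set
\[
u:=\frac f{|f|},\qquad\alpha:=\frac{f_1\nabla f_2-f_2\nabla f_1}{2\pi|f|^2},\qquad\cS:=\alpha+\nabla\V,\qquad\cA:=\inf_{\beta\in\cS}\|\beta\|_1 .
\]
\end{definition}

Since $|\alpha|\leq C/\rho$ and $\mm(\rho<r)\leq Cr^2$, the field $\alpha$ is integrable. Neither $c$ nor the Lipschitz constant of $f$ will appear in the results; see Remark~\ref{rem:relax} for rougher boundaries.

Let us explain the terminology. On a closed weighted $n$-manifold, every smooth $f$ having $0$ as a regular value defines a boundary, and $\cM(\Sigma)$ is the weighted $(n-2)$-volume of $\Sigma$. For smooth $\theta$, the regular level sets of $ue^{2\pi i\theta}$ are hypersurfaces spanning $\Sigma$, and by the coarea formula $\|\alpha+\nabla\theta\|_1$ is their average area. So $\cA$ is the least area in Plateau's problem, cf.\ \cite{ABL}. As for the perimeter, we define the increase of area by relaxation.

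\begin{definition}[Perimeter relative to $\Sigma$]\label{def:P}
For a Borel set $E\subset X$ let
\[
\cP_\Sigma(E):=\inf\ \liminf_{n\to\infty}\big(\|\beta_n+\nabla\zeta_n\|_1-\cA\big),
\]
where the infimum runs over all $\beta_n\in\cS$ with $\|\beta_n\|_1\to\cA$ and all $\zeta_n\in\V$ with $0\leq\zeta_n\leq1$ and $\zeta_n\to\chi_E$ in $L^1(X,\mm)$.
\end{definition}

Clearly $0\leq\cP_\Sigma(E)\leq\cP(E)$, where $\cP$ is the perimeter used in \cite{AM}. The closed case corresponds to $f=1$, $\Sigma=\emptyset$.

We shall need to smooth $\alpha$ near $\Sigma$. Put $\rho_r:=\max\{\rho,r\}$.

\begin{lemma}\label{lem:core}
As $r\downarrow0$,
\begin{equation}\label{eq:log}
\int\rho_r^{-2}\,\d\mm\leq\big(2\pi\cM(\Sigma)+o(1)\big)\log(1/r).
\end{equation}
Moreover there are test fields $\alpha_r$ such that, with $C$ independent of $r$,
\begin{equation}\label{eq:alphar}
\|\alpha_r-\alpha\|_1\to0,\qquad\|\alpha_r\|_2^2\leq C\log(1/r),\qquad\|\rho_r^2\,W(\alpha_r)\|_2\leq Cr .
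\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{eq:log} equals $1+2\int_r^1\mm(\rho<t)\,t^{-3}\,\d t$, which gives the first claim.

Fix a smooth $\psi:\R\to\R$ with $\psi(y)=1/y$ for $y\geq1$, let $\psi_r(y):=r^{-2}\psi(y/r^2)$, and for $g:X\to\CC$ set
\[
Y_r[g]:=\frac1{2\pi}\psi_r(|g|^2)(g_1\nabla g_2-g_2\nabla g_1).
\]
We have $Y_r[f]=\alpha$ on $\{|f|\geq r\}$ and $|Y_r[f]|\leq C/\rho_r$. So $Y_r[f]$ has the first two properties in \eqref{eq:alphar}. For $g=\sfH_\tau f$, the field $Y_r[g]$ is a test field, it tends to $Y_r[f]$ in $L^2$ as $\tau\downarrow0$, and
\[
W(Y_r[g])=\frac1{2\pi}\big(\psi_r(|g|^2)+|g|^2\psi_r'(|g|^2)\big)\big(\nabla g_2\otimes\nabla g_1-\nabla g_1\otimes\nabla g_2\big).
\]
This vanishes on $\{|g|\geq r\}$ and is bounded by $Cr^{-2}$ uniformly in $\tau$. Since $\{|f|\leq r\}\subset\{\rho\leq r/c\}$,
\[
\limsup_{\tau\downarrow0}\|\rho_r^2\,W(Y_r[\sfH_\tau f])\|_2^2\leq Cr^{-4}\int_{\{|f|\leq r\}}\rho_r^4\,\d\mm\leq Cr^2 .
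\]
Take $\alpha_r:=Y_r[\sfH_\tau f]$ with $\tau=\tau(r)$ small enough.
\end{proof}

\section{Capacity inequality for area minimizers in $\RCD(K,\infty)$-spaces}

This section is occupied by the proof of the next statement.

\begin{theorem}[Capacity Inequality]\label{thm:cap}
Let $\Sigma$ be a boundary in an $\RCD(K,\infty)$ probability space, $K>0$. There is $s\in\V$ with $0\leq s\leq1$ such that
\begin{equation}\label{eq:cap}
\int\big(|\nabla s|^2+Ks^2\big)\,\d\mm\leq2\pi\,\cM(\Sigma)
\end{equation}
and
\begin{equation}\label{eq:excess}
\int(1-s)|\beta|\,\d\mm\leq\|\beta\|_1-\cA\qquad\forall\,\beta\in\cS .
\end{equation}
\end{theorem}

In particular $\int(1-s)|\beta_n|\,\d\mm\to0$ along every minimizing sequence. This is the precise sense in which $s=1$ on all minimizers. The curvature enters through the following lemma.

\begin{lemma}\label{lem:key}
Let $\alpha_0$ be a test field, and let $w$ be bounded and Lipschitz with $\inf w>0$. Let $q\in C^1([0,\infty))$ be bounded between two positive constants, and assume that for some $\kappa_0>0$
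\[
\kappa(y):=1+\frac{2yq'(y)}{q(y)}\in[\kappa_0,1]\qquad\forall\,y\geq0 .
\]
Then there is $\beta\in\alpha_0+\nabla\V$ with the following property. If $a:=wq(w^2|\beta|^2)$, $z:=a\beta$ and $s:=|z|$, then $\dv z=0$, $s\in\V$ and
\begin{equation}\label{eq:key}
\cE(s)^{1/2}\leq\Big(\int\frac\kappa{2-\kappa}\,s^2|\nabla\log w|^2\,\d\mm\Big)^{1/2}+3\,\|a\,W(\alpha_0)\|_2,
\end{equation}
where $\kappa$ is evaluated at $w^2|\beta|^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Pointwise computations.

Let $\beta\in\WW$ be arbitrary, and define $a,z,s$ as in the statement. By Lemma~\ref{lem:chain}, $z$ and $\sqrt a\,\beta$ belong to $\WW$, and $s\in\V$. Write $B=\nabla\beta$, $W=W(\beta)$ and $Z=\nabla z$. Expanding by \eqref{eq:Leibniz} we find
\begin{equation}\label{eq:tensorial}
\big(\dv(\sqrt a\,\beta)\big)^2-\tr\big((\nabla(\sqrt a\,\beta))^2\big)=\dv z\,\dv\beta-\tr(ZB),
\end{equation}
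since both sides equal $a\big((\dv\beta)^2-\tr B^2\big)+\langle\nabla a,\beta\dv\beta-B\beta\rangle$.

On $\{\beta\neq0\}$ let $\nu=\beta/|\beta|$ and $\Pi={\rm Id}-\nu\otimes\nu$. We have $s=xq(x^2)$ with $x=w|\beta|$, and $\frac{\d}{\d x}(xq(x^2))=\kappa q$. Hence
\begin{equation}\label{eq:grads}
\nabla s=\kappa\,\big(aB^T\nu+s\nabla\log w\big).
\end{equation}
Since also $\nabla s=aB^T\nu+|\beta|\nabla a$, formula \eqref{eq:Leibniz} gives
\begin{equation}\label{eq:Z}
Z=a\Pi B+\nu\otimes\nabla s=a(\Pi+\kappa\,\nu\otimes\nu)B+\kappa\,z\otimes\nabla\log w .
\end{equation}
On $\{\beta=0\}$ we have $Z=aB$ and $\nabla s=0$ almost everywhere. The symmetric operator $a(\Pi+\kappa\,\nu\otimes\nu)$ lies between two positive multiples of the identity. Splitting $B$ into its symmetric and antisymmetric parts, the second expression in \eqref{eq:Z} therefore yields
\begin{equation}\label{eq:coercive}
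\tr(ZB)\geq c|B|^2-C|B|\big(|W|+|\beta|\big)\qquad\mm\text{-a.e.},
\end{equation}
with $c,C>0$ depending only on $w$ and $q$.

The first expression in \eqref{eq:Z} gives
\[
\tr(Z^2)=a^2\tr\big((\Pi B\Pi)^2\big)+2\langle a\Pi B\nu,\nabla s\rangle+\langle\nu,\nabla s\rangle^2 .
\]
The first term is at least $-a^2|W|^2$. From $B\nu=B^T\nu+2W\nu$ and \eqref{eq:grads} we get
\[
a\Pi B\nu=\kappa^{-1}\Pi\nabla s-\Pi\big(s\nabla\log w-2aW\nu\big).
\]
Therefore
\[
\tr(Z^2)\geq|\nabla s|^2-a^2|W|^2+\frac{2-\kappa}\kappa|\Pi\nabla s|^2-2|\Pi\nabla s|\big(s|\nabla\log w|+2a|W|\big).
\]
Completing the square in $|\Pi\nabla s|$ and using $\kappa/(2-\kappa)\leq1$, we obtain
\begin{equation}\label{eq:trZ2}
\tr(Z^2)\geq|\nabla s|^2-\Big(\sqrt{\tfrac\kappa{2-\kappa}}\;s|\nabla\log w|+3a|W|\Big)^2 .
\end{equation}
This also holds a.e.\ on $\{\beta=0\}$, where $\tr(Z^2)\geq-a^2|W|^2$.

\medskip
\textbf{Step 2}. Existence of a solution in $\WW$.

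Let $\alpha_1:=\alpha_0-\nabla\Delta^{-1}\dv\alpha_0$. Then $\alpha_1\in\WW$, $\dv\alpha_1=0$ and $W(\alpha_1)=W(\alpha_0)$. Put
\[
G(x):=\int_0^xyq(y^2)\,\d y,\qquad\Phi(Y):=\int w^{-1}G(w|Y|)\,\d\mm .
\]
Since $\kappa>0$, the functional $\Phi$ is convex. It is continuous on $L^2(TX)$ and comparable to $\|Y\|_2^2$, and its gradient at $Y$ is $wq(w^2|Y|^2)Y$.

Let $V_n\subset D(\Delta)$ be the spectral subspace of $-\Delta$ corresponding to $[K,n]$. Let $\beta_n=\alpha_1+\nabla\theta_n$ minimize $\Phi$ on the closed affine space $\alpha_1+\nabla V_n$, and let $a_n,z_n$ be the associated quantities. The sequence $(\beta_n)$ is bounded in $L^2$. The function $\dv\beta_n=\Delta\theta_n$ belongs to $V_n$, so it is admissible in the Euler--Lagrange equation, which gives
\begin{equation}\label{eq:EL}
\int\dv z_n\,\dv\beta_n\,\d\mm=0 .
\end{equation}
By \eqref{eq:EL}, \eqref{eq:tensorial} and \eqref{eq:Bochner} applied to $\sqrt{a_n}\,\beta_n$, we have $\int\tr(\nabla z_n\nabla\beta_n)\,\d\mm\leq0$. As $W(\beta_n)=W(\alpha_0)$, inequality \eqref{eq:coercive} shows that $\|\nabla\beta_n\|_2$ is bounded. Next, \eqref{eq:EL} and Lemma~\ref{lem:chain} give
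\[
\int a_n(\dv\beta_n)^2\,\d\mm\leq C\int\big(|\nabla\beta_n|+|\beta_n|\big)|\dv\beta_n|\,\d\mm,
\]
so $\|\dv\beta_n\|_2$ is bounded too.

A subsequence thus converges weakly in $\WW$ to some $\beta\in\alpha_0+\nabla\V$ with $W(\beta)=W(\alpha_0)$. Since $\bigcup_n\nabla V_n$ is dense in $\nabla\V$ and $\Phi$ is weakly lower semicontinuous, $\beta$ minimizes $\Phi$ on $\alpha_0+\nabla\V$. This means that $\dv z=0$.

\medskip
\textbf{Step 3}. Conclusion.

By \eqref{eq:Bochner} applied to $z$ we have $\int(\tr(Z^2)+Ks^2)\,\d\mm\leq0$. Now \eqref{eq:key} follows from \eqref{eq:trZ2} and the triangle inequality in $L^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cap}]
\textbf{Step 1}. Choice of the equation.

For large $L$ set
\[
\eps:=e^{-L},\qquad r:=\eps/L,\qquad w:=\rho_r^2 .
\]
Constants $C$ do not depend on $L$, and $o(1)$ refers to $L\to\infty$. Note that $\log(1/r)=(1+o(1))L$. Define $q$ parametrically by
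\[
x=\frac{\eps s}{e^{-Ls^2}+\eps^2},\qquad q(x^2)=\frac{e^{-Ls^2}+\eps^2}\eps,\qquad s\geq0,
\]
so that $s=xq(x^2)$. The map $s^2\mapsto x^2$ is a smooth diffeomorphism of $[0,\infty)$. Hence $q$ is smooth, and $\eps\leq q\leq2/\eps$. Moreover
\[
\frac1\kappa=\frac sx\frac{\d x}{\d s}=1+2Lps^2,\qquad\text{where }p:=\frac{e^{-Ls^2}}{e^{-Ls^2}+\eps^2}.
\]
For fixed $L$ the quantity $ps^2$ is bounded, so Lemma~\ref{lem:key} applies with $\alpha_0=\alpha_r$. Let $\beta_L,a_L,z_L,s_L$ be the resulting objects, and let $t_L:=|\beta_L|$. By construction
\begin{equation}\label{eq:relation}
\eps s_L=w\,t_L\big(e^{-Ls_L^2}+\eps^2\big).
\end{equation}
Since $\dv z_L=0$,
\begin{equation}\label{eq:flux}
\int s_Lt_L\,\d\mm=\int\langle z_L,\beta_L\rangle\,\d\mm=\int\langle z_L,\alpha_r+\nabla\theta\rangle\,\d\mm\qquad\forall\,\theta\in\V .
\end{equation}

\medskip
\textbf{Step 2}. The energy of $s_L$.

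We have $|\nabla\log w|^2\leq4/w$, and $(1-p)s_L^2=\eps ws_Lt_L$ by \eqref{eq:relation}. Hence
\[
\frac\kappa{2-\kappa}s_L^2|\nabla\log w|^2\leq\frac1w\cdot\frac{4ps_L^2+4(1-p)s_L^2}{1+4Lps_L^2}\leq\frac1{Lw}+4\eps s_Lt_L .
\]
By \eqref{eq:flux} with $\theta=0$ and \eqref{eq:alphar}, $\int s_Lt_L\,\d\mm\leq C\sqrt L\,\cE(s_L)^{1/2}$. Since $a_L\leq2\rho_r^2/\eps$, we also have $\|a_LW(\alpha_r)\|_2\leq Cr/\eps=C/L$. Inserting these bounds and \eqref{eq:log} in \eqref{eq:key},
\[
\cE(s_L)^{1/2}\leq\Big(2\pi\cM(\Sigma)+o(1)+C\eps\sqrt L\,\cE(s_L)^{1/2}\Big)^{1/2}+\frac CL .
\]
It follows that
\begin{equation}\label{eq:energy}
\limsup_{L\to\infty}\cE(s_L)\leq2\pi\cM(\Sigma),\qquad\int s_Lt_L\,\d\mm\leq C\sqrt L .
\end{equation}
Along a sequence $L\to\infty$, the functions $\min\{s_L,1\}$ converge weakly in $\V$ and weakly$^*$ in $L^\infty$ to some $s$. This function takes values in $[0,1]$ and satisfies \eqref{eq:cap}.

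\medskip
\textbf{Step 3}. Proof of \eqref{eq:excess}.

Fix $\delta\in(0,1)$. On $\{s_L^2\leq1-\delta\}$, relation \eqref{eq:relation} gives $t_L\leq\eps^\delta/w$. So the integral of $t_L$ over this set is at most $C\eps^\delta L=o(1)$. Since $\beta_L+\alpha-\alpha_r\in\cS$, we have $\int t_L\,\d\mm\geq\cA-o(1)$. Therefore
\begin{equation}\label{eq:lower}
\int s_Lt_L\,\d\mm\geq\sqrt{1-\delta}\,\cA-o(1).
\end{equation}
On $\{s_L^2\geq1+\delta\}$, relation \eqref{eq:relation} and $w\leq1$ give $s_L\leq2\eps^\delta t_L$. By \eqref{eq:energy}, the integral of $s_L^2$ over this set is at most $C\eps^\delta\sqrt L$. For fixed $\theta\in\V$, formula \eqref{eq:flux} then yields
\[
\int s_Lt_L\,\d\mm\leq\sqrt{1+\delta}\int\min\{s_L,1\}\,|\alpha_r+\nabla\theta|\,\d\mm+\big(C\eps^\delta\sqrt L\big)^{1/2}\|\alpha_r+\nabla\theta\|_2 .
\]
By \eqref{eq:alphar} the last term tends to $0$, and $|\alpha_r+\nabla\theta|\to|\alpha+\nabla\theta|$ in $L^1$. Comparing with \eqref{eq:lower} and letting first $L\to\infty$ and then $\delta\downarrow0$, we get $\int s|\alpha+\nabla\theta|\,\d\mm\geq\cA$. This is \eqref{eq:excess}.
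\end{proof}

\begin{remark}\label{rem:relax}
Let $\alpha$ be any $L^1$ limit of fields $\beta_n\in\cS_n$ associated with boundaries $\Sigma_n$, and define $\cS$, $\cA$ and $\cP_\Sigma$ from $\alpha$ as before. Then $\cA_n\to\cA$. If $\liminf_n\cM(\Sigma_n)$ is finite, a weak limit of the functions $s_n$ satisfies Theorem~\ref{thm:cap} with this number in place of $\cM(\Sigma)$. Theorem~\ref{thm:main} below uses $\Sigma$ only through Theorem~\ref{thm:cap}, so it extends in the same way.
\end{remark}

\section{Gaussian isoperimetric inequalities with boundary for $\RCD(K,\infty)$ probability spaces, $K>0$}

We now convert the capacity bound into isoperimetric inequalities, and then discuss their optimality. Recall the positive weight $\Lambda(v)=1/v-\cI'(v)/\cI(v)$ from \eqref{eq:Lambda}.

\begin{theorem}[Gaussian Isoperimetric Inequality with boundary]\label{thm:main}
Let $\Sigma$ be a boundary in an $\RCD(K,\infty)$ probability space, $K>0$.
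\begin{enumerate}[\rm(1)]
\item If $E_1,\dots,E_N$ are disjoint Borel sets of measures $v_i\in(0,1)$, then
\begin{equation}\label{eq:partition}
\sum_{i=1}^N\Lambda(v_i)\Big(\sqrt K\,\cI(v_i)-\cP_\Sigma(E_i)\Big)_+^2\leq2\pi\,\cM(\Sigma).
\end{equation}
\item Every Borel set $E$ of measure $v$ satisfies
\begin{equation}\label{eq:single}
\cP_\Sigma(E)\geq\sqrt K\,\cI(v)-\sqrt{2\pi\,v(1-v)\,\cM(\Sigma)} .
\end{equation}
\item There is a universal constant $C_0$ such that every Borel set $E$ of measure $v$ satisfies
\begin{equation}\label{eq:small}
\cP_\Sigma(E)\geq\sqrt K\,\cI(v)-\frac{C_0\,\cM(\Sigma)}{\sqrt{K\log(e+K/\cM(\Sigma))}},
\end{equation}
where the last term is $0$ if $\cM(\Sigma)=0$.
\end{enumerate}
The constant $2\pi$ is optimal in \eqref{eq:cap} and in \eqref{eq:partition}. The error term in \eqref{eq:small} has the optimal order as $\cM(\Sigma)\to0$.
\end{theorem}

For $\Sigma=\emptyset$ each of the three statements gives \eqref{eq:AM}. We first estimate the perimeter weighted by $1-s$.

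\begin{lemma}\label{lem:trace}
Let $s,\zeta\in\V$ take values in $[0,1]$, let $\Omega:=\{\zeta>0\}$, and assume $v:=\mm(\Omega)\in(0,1)$. Then
\[
\Lambda(v)\Big(\sqrt K\,\cI(v)-\int(1-s)|\nabla\zeta|\,\d\mm\Big)_+^2\leq\int_\Omega\big(|\nabla s|^2+Ks^2\big)\,\d\mm+K\,\mm(0<\zeta<1).
\]
\end{lemma}

\begin{proof}
Let $\varphi:=(1-s)\zeta$ and $\mu(t):=\mm(\varphi>t)$, so that $\mu(t)\leq v$ for $t\geq0$. Let $\varphi^*:(0,v)\to[0,1]$ be the nonincreasing rearrangement of $\varphi|_\Omega$, and put $b:=J\circ\mu\leq J(v)$. Since $\mu(\varphi^*(r))\leq r$ and $J$ is increasing,
\[
\int_\Omega b(\varphi)^2\,\d\mm\leq\int_0^vJ^2\,\d r .
\]
By \eqref{eq:coarea}, \eqref{eq:sigmaJ} and Fubini's theorem,
\[
\int b(\varphi)|\nabla\varphi|\,\d\mm\geq\sqrt K\int_0^1(\cI J)(\mu(t))\,\d t=\sqrt K\int_0^v\sigma\varphi^*\,\d r .
\]
Now $|\nabla\varphi|\leq(1-s)|\nabla\zeta|+\chi_\Omega|\nabla s|$. Using \eqref{eq:sigmaJ} again and the Cauchy--Schwarz inequality, we get
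\begin{align*}
J(v)\Big(\sqrt K\,\cI(v)-\int(1-s)|\nabla\zeta|\,\d\mm\Big)&\leq\int_\Omega b(\varphi)|\nabla s|\,\d\mm+\sqrt K\int_0^v\sigma\,(1-\varphi^*)\,\d r\\
&\leq\sqrt{vJ(v)}\,\Big(\int_\Omega\big(|\nabla s|^2+K(1-\varphi)^2\big)\,\d\mm\Big)^{1/2}.
\end{align*}
The claim follows because $J(v)=v\Lambda(v)$ and $1-\varphi=s$ on $\{\zeta=1\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $s$ be given by Theorem~\ref{thm:cap}. Let $E$ have measure $v$; we may assume $0<v<1$. Let $\beta_n,\zeta_n$ be as in Definition~\ref{def:P}, and set $e_n:=\|\beta_n+\nabla\zeta_n\|_1-\cA$.

\medskip
\textbf{Step 1}. Proof of (1) and (2).

Applying \eqref{eq:excess} to $\beta_n$ and to $\beta_n+\nabla\zeta_n$ gives
\[
\int(1-s)|\nabla\zeta_n|\,\d\mm\leq e_n+o(1).
\]
For small $\delta>0$ let $\tilde\zeta_n:=\min\{1,(\zeta_n-\delta)_+/(1-2\delta)\}$. Then $\{\tilde\zeta_n>0\}\to E$ in measure and $\mm(0<\tilde\zeta_n<1)\to0$. Apply Lemma~\ref{lem:trace} to $\tilde\zeta_n$, let $n\to\infty$ and $\delta\downarrow0$, and take the infimum over the sequences. We obtain
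\begin{equation}\label{eq:local}
\Lambda(v)\Big(\sqrt K\,\cI(v)-\cP_\Sigma(E)\Big)_+^2\leq\int_E\big(|\nabla s|^2+Ks^2\big)\,\d\mm .
\end{equation}
As $s$ does not depend on $E$, summing over the $E_i$ and using \eqref{eq:cap} proves (1).

The same argument with $1-\tilde\zeta_n$ gives \eqref{eq:local} with $\Lambda(1-v)$ in place of $\Lambda(v)$ and with the integral over $X\setminus E$. Adding the two inequalities proves (2), since $\Lambda(v)+\Lambda(1-v)=1/(v(1-v))$.

\medskip
\textbf{Step 2}. The minimizers have a neighbourhood of small perimeter.

In Steps 2 and 3 the constants $C$ are universal. Let $\tau:=2\pi\cM(\Sigma)/K$. If $\tau=0$, then (3) follows from (2). If $\tau>1/32$, it follows from $\cP_\Sigma\geq0$, provided $C_0$ is large. Assume then $0<\tau\leq1/32$, and let $Q:=\cI(16\tau)/(16\tau)$, which is comparable to $\sqrt{\log(1/\tau)}$.

By \eqref{eq:cap}, $\mm(s>1/4)\leq16\tau\leq1/2$. By concavity $\cI(y)\geq Qy$ on $[0,16\tau]$. Hence \eqref{eq:coarea}, applied to the square of $g:=(s-1/4)_+$, gives
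\[
\sqrt K\,Q\,\|g\|_2^2\leq\int|\nabla g^2|\,\d\mm\leq2\|g\|_2\sqrt{K\tau}.
\]
Thus $m_0:=\mm(s>1/2)\leq16\|g\|_2^2\leq64\tau/Q^2$. Also $m_0\leq4\tau\leq1/8$ by \eqref{eq:cap}. Setting $\eta:=(2s-1)_+$, we conclude that
\begin{equation}\label{eq:hull}
\cI(m_0)\leq\frac{C\tau}Q,\qquad\|\nabla\eta\|_1\leq2\sqrt{K\tau m_0}\leq\frac{16\sqrt K\,\tau}Q .
\end{equation}

\medskip
\textbf{Step 3}. Proof of (3).

Since $1-\eta\leq2(1-s)$, inequality \eqref{eq:excess} gives $\int(1-\eta)|\beta_n|\,\d\mm\to0$. The field
\[
\beta_n+\nabla\big(\eta(\zeta_n-1)\big)=\eta(\beta_n+\nabla\zeta_n)+(1-\eta)\beta_n+(\zeta_n-1)\nabla\eta
\]
belongs to $\cS$, so its $L^1$ norm is at least $\cA$. Consequently
\begin{align*}
e_n&\geq\int(1-\eta)|\beta_n+\nabla\zeta_n|\,\d\mm-\int(1-\zeta_n)|\nabla\eta|\,\d\mm-o(1)\\
&\geq\int(1-\eta)|\nabla\zeta_n|\,\d\mm-\int(1-\zeta_n)|\nabla\eta|\,\d\mm-o(1)\\
&\geq\int\big|\nabla\big((1-\eta)\zeta_n\big)\big|\,\d\mm-\|\nabla\eta\|_1-o(1).
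\end{align*}
For a.e.\ $t\in(0,1)$ the measure of $\{(1-\eta)\zeta_n>t\}$ converges to a number $\mu(t)\in[v-m_0,v]$. As $\cI$ is subadditive, and increasing on $[0,1/2]$, we have $\cI(\mu(t))\geq\cI(v)-\cI(m_0)$. By \eqref{eq:coarea},
\[
\liminf_{n\to\infty}e_n\geq\sqrt K\,\cI(v)-\sqrt K\,\cI(m_0)-\|\nabla\eta\|_1 .
\]
Now (3) follows from \eqref{eq:hull}.

\medskip
\textbf{Step 4}. Optimality.

By scaling take $K=1$. Let $X=\CC$ with the standard Gaussian measure, let $R\geq0$, and let $f(x)=(x-R)/\max\{1,|x-R|\}$. Then $\Sigma=\{R\}$, $2\pi\cM(\Sigma)=e^{-R^2/2}$ and $\alpha=\nabla\vartheta/2\pi$, where $\vartheta=\arg(x-R)$. Denote by $\ell(\phi)$ the Gaussian length of the ray $\{\vartheta=\phi\}$.

Every smooth periodic function $k(\vartheta)$ is the $W^{1,1}$ limit of the Lipschitz functions $k(\vartheta)\min\{1,|x-R|/r\}$. Hence, for each smooth probability density $\omega$ on the circle, $\omega(\vartheta)\nabla\vartheta$ lies in the $L^1$ closure of $\cS$. Its norm is $\int\omega\ell\,\d\phi$, so $\cA\leq\ell(0)$. Conversely, the field $z=\chi_{\{|x|>R\}}\,ix/|x|$ is divergence free and $\int\langle z,\alpha\rangle\,\d\mm=\ell(0)$. Hence $\cA=\ell(0)$.

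Suppose that $\ell(\phi)=\cA$, and let $E=\{\phi'<\vartheta<\phi\}$ be a proper sector. Take densities $\omega_n$ and $\tilde\omega_n$ with disjoint supports shrinking to $\phi$ and $\phi'$ respectively. Then $(\tilde\omega_n-\omega_n)(\vartheta)\nabla\vartheta$ is the gradient of a function of $\vartheta$ which takes values in $[0,1]$ and tends to $\chi_E$. Therefore
\begin{equation}\label{eq:sector}
\cP_\Sigma(E)\leq\ell(\phi')-\cA .
\end{equation}

If $R=0$, all rays have length $\cA$ and $\|\alpha\|_1=\cA$. So \eqref{eq:excess} forces $s=1$, and \eqref{eq:cap} is an equality. By \eqref{eq:sector}, for $N$ equal sectors the left hand side of \eqref{eq:partition} is $\bb(1/N)$, which tends to $1=2\pi\cM(\Sigma)$.

If $R\to\infty$, let $E$ be the lower half-plane. Then \eqref{eq:sector} gives $\cP_\Sigma(E)\leq\ell(-\pi)-\ell(0)=\cI(1/2)-2\ell(0)$, and
\[
\ell(0)=\frac1{2\pi}\int_R^\infty e^{-t^2/2}\,\d t\sim\frac{\cM(\Sigma)}{\sqrt{2\log(1/\cM(\Sigma))}} .
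\]
This is the order of the error in \eqref{eq:small}.
\end{proof}

\begin{remark}\label{rem:area}
In Theorem~\ref{thm:cap} the capacity cannot be replaced by the area. Replacing $f$ by $|f|u^N$ multiplies $\cA$ by $N$ and leaves $\Sigma$ unchanged. There are also examples of multiplicity one. Take the quotient of the unit $2$-sphere by a rotation of order $N$, with normalized area, and $f=\sin r\,e^{iN\phi}$ in polar coordinates. This is an $\RCD(1,\infty)$ space, $\Sigma$ consists of the two poles, and $2\pi\cM(\Sigma)=1$. The unit angular field calibrates the meridians, so $\cA=N/4$.
\end{remark}

We end with an application to families of boundaries. A \emph{$p$-sweepout} is a family $(f_a)$ of bounded Lipschitz complex functions, nonzero a.e.\ and indexed by the unit sphere $S^{2p+1}\subset\CC^{p+1}$, with two properties: $f_{\lambda a}=\lambda f_a$ for $|\lambda|=1$, and the associated $u_a$ and $\alpha_a$ depend continuously on $a$ in $L^1$. We say that it has \emph{width at most $M$} if, for a dense set of $a$, the function $f_a$ defines a boundary $\Sigma_a$ with $\cM(\Sigma_a)\leq M$.

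\begin{corollary}\label{cor:width}
For $p\geq1$ let $c_p$ be the largest constant such that $M\geq c_pK$ whenever an $\RCD(K,\infty)$ probability space has a $p$-sweepout of width at most $M$. Then
\[
\frac1{2\pi}\,\bb\Big(\frac1{p+1}\Big)\leq c_p\leq\frac1{2\pi},\qquad\text{and so}\qquad\lim_{p\to\infty}c_p=\frac1{2\pi}.
\]
\end{corollary}

\begin{proof}
For the upper bound take the Gaussian space $\CC^{p+1}$ and the linear forms $\sum_ja_jx_j$, composed with the radial retraction onto the unit disc.

For the lower bound fix $\delta>0$. The field $\alpha_a$ and the number $\cA_a$ depend continuously on $[a]\in\CC P^p$. By a partition of unity and the convexity of the norm, there is a continuous map $[a]\mapsto\theta_a\in\V$ with $\|\alpha_a+\nabla\theta_a\|_1<\cA_a+\delta$. Set $U_a:=u_ae^{2\pi i\theta_a}$.

The map $a\mapsto(\int U_a^j\,\d\mm)_{j=1}^p\in\CC^p$ has a zero. Otherwise we would get a map $S^{2p+1}\to S^{2p-1}$ equivariant for free actions of a cyclic group of prime order larger than $p$, and no such map exists \cite{Dold}. We can therefore choose $a$ such that $f_a$ defines a boundary with $\cM(\Sigma_a)\leq M$, and $U:=U_a$ satisfies $|\int U^j\,\d\mm|<\delta$ for $1\leq j\leq p$. With $\beta:=\alpha_a+\nabla\theta_a$, Theorem~\ref{thm:cap} gives $s$ such that $\cE(s)\leq2\pi M$ and $\int(1-s)|\beta|\,\d\mm\leq\delta$.

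For $|\lambda|=1$ we have
\[
\int\Big|\sum_{j=0}^p(U/\lambda)^j\Big|^2\d\mm\leq p+1+(p+1)^2\delta,
\]
and the integrand is close to $(p+1)^2$ where $U$ is close to $\lambda$. So, given $\bar v\in(\frac1{p+1},1)$, there is $N$ such that, for all small $\delta$, the preimage under $U$ of every arc of length $2\pi/N$ has measure at most $\bar v$.

Let $\gamma\in(0,1)$. By averaging over rotations, there are $N$ equally spaced arcs of length $2\pi\gamma/N$ whose union $T$ satisfies $\mm(U\in T)\leq\gamma$. Their midpoints cut the circle into $N$ open arcs. Let $\xi_i$ be the piecewise linear function which is positive exactly on the $i$-th of these and equals $1$ on its part outside $T$. The functions $\zeta_i:=\xi_i(U)\min\{1,\rho/r\}$ belong to $\V$, because $u_a\min\{1,\rho/r\}$ is Lipschitz. They satisfy $|\nabla\zeta_i|\leq C_{N,\gamma}|\beta|+r^{-1}\chi_{\{\rho<r\}}$.

Let $v_i:=\mm(\zeta_i>0)$, so that $v_i\leq\bar v$ and $\sum_iv_i\geq1-\gamma$. Apply Lemma~\ref{lem:trace}, sum over the $i$ with $v_i>0$, and let $r\downarrow0$. This gives
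\[
\sum_i\Lambda(v_i)\big(\sqrt K\,\cI(v_i)-C_{N,\gamma}\delta\big)_+^2\leq2\pi M+K\gamma .
\]
Since $\Lambda\cI$ is bounded on $(0,\bar v]$ and $\bb$ is decreasing, the left hand side is at least $K\bb(\bar v)(1-\gamma)-O(\delta)$. Let $\delta\downarrow0$, then $\gamma\downarrow0$, and finally $\bar v\downarrow1/(p+1)$.
\end{proof}

We have not been able to decide whether $c_p=1/(2\pi)$ for finite $p$.

\end{document}
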